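\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dhat}{\widehat{D}}

\begin{document}

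\title{Shifted convolution Dirichlet series at the critical integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertens and Ono showed that the values at $s=k-1$ of symmetrized shifted convolution series of two cusp forms of weights $k\ge \ell$ are the coefficients of a mixed mock modular form. We treat the unsymmetrized series, for all even weights and all complex $s$. We obtain a modular description of the generating function at each integer $1\le s\le k-1$, and we prove that it is never mixed mock modular unless $s$ is an integer not exceeding $k-1$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $f=\sum a(n)q^n\in S_k(\Gamma_0(N))$ and $g=\sum b(n)q^n\in S_\ell(\Gamma_0(N))$ be nonzero cusp forms of even weights, where $q=e(\tau):=e^{2\pi i\tau}$ and $\tau=x+iy$. Shifted versions of their Rankin-Selberg convolution go back to Selberg \cite{Se}. Hoffstein and Hulse \cite{HH} studied the series
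\[
D(h;s):=\sum_{n=1}^\infty\frac{b(n+h)\overline{a(n)}}{n^s},
\]
and continued it meromorphically to $\C$ for $k=\ell$ and squarefree $N$. (Corollary~\ref{cont} below covers all weights and levels.) Our subject is the generating function
\[
\L(s;\tau):=\sum_{h=1}^\infty D(h;s)q^h .
\]
At a pole we use the constant Laurent coefficient. We call $s$ \emph{regular} if it is not a pole of $D(h;\cdot)$ for any $h\geq1$.

Mertens and Ono \cite{MO} discovered that shifted convolutions are connected to mock modular forms. For $k=\ell$ they considered the symmetrized series
\[
\Dhat(h;s):=D(h;s)-Z(h;s),\qquad Z(h;s):=\sum_{n=1}^\infty\frac{b(n+h)\overline{a(n)}}{(n+h)^s},
\]
and they proved by holomorphic projection that
\begin{equation}\label{MO}
\sum_{h=1}^\infty\Dhat(h;k-1)q^h+\frac{g\,M_f^+}{(k-2)!}\in\C E_2\oplus M_2^!(\Gamma_0(N)).
\end{equation}
Here $M_f^+$ is a mock modular form with shadow $f$. For $k>\ell$ their theorem concerns one particular linear combination of the numbers $h^{\nu-j}D(h;k-1-j)$ with $0\le j<\nu=(k-\ell)/2$. The arithmetic and the size of the values in \eqref{MO} were studied in \cite{AM,Be,BMO,Di}. Recently Das and Kalia \cite{DK} extended \eqref{MO} to $k<\ell$, to nearly holomorphic $g$, and to weight one. They also work with symmetrized series at $s=k-1$, and they raise the question of modularity at other complex $s$.

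It turns out that neither the symmetrization nor the point $k-1$ is essential. Take $f=g=\Delta$. Let $\mu=q^{-1}-\frac{65520}{691}+\cdots$ be the level one mock modular form of weight $-10$ with principal part $q^{-1}$ and cuspidal shadow. Put $\beta:=10!\,(4\pi)^{-11}\|\Delta\|^{-2}=2.8402\dots$, and let $R(s)$ be the continuation of $\sum a(n)^2n^{-s}$. We shall see that
\begin{equation}\label{Delta}
\begin{aligned}
\beta\,\L(11;\tau)&=\Delta\,\mu-\frac{1+E_2}{2},\\
\beta\,\L(10;\tau)&=-\Delta\,\theta\mu-\frac{19E_4+5E_2^2}{24}+\frac{\beta R(10)}{2}(E_4-1),
\end{aligned}
\end{equation}
where $\theta:=q\frac{d}{dq}$. There are similar identities at $s=9,\dots,1$, and $\L(s;\tau)$ vanishes at $s=0,-1,\dots$. At every other complex $s$ it fails to be mixed mock modular.

The general statement requires three pieces of notation. First, let
$Q_K^!:=\sum_{p\ge0}E_2^p\,M^!_{K-2p}(\Gamma_0(N))$
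be the space of weakly holomorphic quasimodular forms of weight $K$. We use the term \emph{mixed mock modular} in a wide sense. It refers to any element of the algebra generated by the weakly holomorphic quasimodular forms and the functions $\theta^nM_\phi^+$, where $n\geq 0$, $\phi$ is a cusp form, and all levels and even weights are allowed.

Second, put $\rho:=(k+\ell)/2$. For a cusp $\fa$ of $\Gamma_0(N)$ with scaling matrix $\gamma_\fa$, let $R_\fa(s):=\sum b_\fa(n)\overline{a_\fa(n)}n^{-s}$ be the Rankin-Selberg series of $g|\gamma_\fa$ and $f|\gamma_\fa$. Let
\[
\sigma_\fa(h,z):=h^{2z-1}\sum_{c>0}\ \sum_{d\bmod c}c^{-2z}e(hd/c),
\]
where $(c,d)$ runs over the bottom rows of $\gamma_\fa^{-1}\Gamma_0(N)$. These are the Fourier coefficients of Eisenstein series; for $N=1$ they equal $\sigma_{2z-1}(h)/\zeta(2z)$. For $m\in\Z$ we define the finite sum
\begin{equation}\label{Omega}
\Omega_m(h;s):=\sum_{0\le p<\rho-m}\frac{(s)_p\,(s-k+1)_p\,(2\pi)^{2(\rho-s-p)}}{2\cos(\pi(\rho-s))\,p!\,\Gamma(2\rho-2s-p)}\sum_\fa R_\fa(s+p)\,h^p\sigma_\fa(h,\rho-s-p),
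\end{equation}
where $(s)_p:=s(s+1)\cdots(s+p-1)$.

The third ingredient is present only when $k>\ell$. For each even $w$ with $2\le w\le k-\ell$, a spectral projection of $y^kg\overline f$ gives a cusp form $\phi_w\in S_w(\Gamma_0(N))$ (see \eqref{phiw}). To $\phi\in S_w(\Gamma_0(N))$ and an even integer $K$ we attach a $q$-series $P^+_{\phi,K}$ in Section~\ref{lifts}. It is zero if $K\le -w$, and it is a multiple of $\theta^{(K+w)/2-1}M_\phi^+$ if $|K|<w$.

\begin{theorem}\label{main}
Let $m\le k-1$ be an integer, and put $K:=k+\ell-2m$. For every $h\ge1$ the function $D(h;s)-\Omega_m(h;s)$ is holomorphic at $s=m$. Let $\L^*(m;\tau)$ be the generating function of its values there.
\begin{enumerate}
\item If $m\le0$, then $\L^*(m;\tau)=0$. If $m\ge1$, then there is an $F\in Q_K^!$ such that
\[
\L^*(m;\tau)=\frac{(-1)^m}{(k-2)!}\,g\,\theta^{k-1-m}M_f^+-\frac{(4\pi)^m(k-1-m)!}{(m-1)!}\sum_wP^+_{\phi_w,K}+F,
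\]
up to an additive constant when $K<0$.
\item If $m$ is regular, then $\L(m;\tau)-\L^*(m;\tau)$ is a constant plus a holomorphic quasimodular form of weight $K$. The point $m$ is regular if $m\ge\rho$. It is also regular if $k\le\ell$ and $N$ is $1$ or a prime power.
\item If $k=\ell$ and $m=k-1$, then $\L^*(m;\tau)=\sum_{h\geq 1}\Dhat(h;k-1)q^h$ and $F\in\C E_2\oplus M_2^!(\Gamma_0(N))$.
\end{enumerate}
\end{theorem}

The range of points in this theorem cannot be enlarged, and the terms $P^+_{\phi_w,K}$ with $w\le K$ cannot be replaced by mixed mock modular forms.

\begin{theorem}\label{converse}
The following are true for all $k$, $\ell$ and $N$.
\begin{enumerate}
\item If $s\in\C$ is not an integer $\le k-1$, then $\L(s;\tau)$ is not mixed mock modular. When $k=\ell$, neither is $\sum_{h\geq 1}\Dhat(h;s)q^h$.
\item If $1\le m\le k-1$, then $\L^*(m;\tau)$ is mixed mock modular if and only if $\phi_w=0$ for all $w\le k+\ell-2m$.
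\end{enumerate}
\end{theorem}

\medskip
\noindent{\it Three remarks.}

\smallskip\noindent
(1) Theorem~\ref{main} (3) recovers \eqref{MO}. It also shows that symmetrizing at $s=k-1$ does nothing more than subtract an Eisenstein term.

\smallskip\noindent
(2) The two theorems decide the mixed mock modularity of $\L(s;\tau)$ for every $s$, except at integers $m\leq k-1$ which are poles. There $\Omega_m$ gives the polar part, and our modularity statements concern $\L^*$ only.

\smallskip\noindent
(3) Theorem~\ref{converse} (1) does not depend on our choice of definition. The proof rules out a much weaker transformation property (see Definition~\ref{finitetype}).

\medskip
The result is simplest when there are no forms $\phi_w$. The last assertion below answers the question of Das and Kalia in the setting of \eqref{MO}.

\begin{corollary}\label{cor}
Suppose that $k\le\ell$, and that $s$ is regular or $N$ is $1$ or a prime power. Then $\L(s;\tau)$ is mixed mock modular if and only if $s$ is an integer $\le k-1$. If $N$ is $1$ or a prime power, it vanishes at the integers $s\le0$. For $k=\ell$, the same statements hold with $\Dhat$ in place of $D$ throughout.
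\end{corollary}

\begin{example}
We derive \eqref{Delta}. Here $M_\Delta^+=-10!\,\mu/\beta$. The proof of Theorem~\ref{main} gives $F$ as the holomorphic part of a nearly holomorphic form $G$ for which $\cF+G$ is square-integrable, with $\cF$ as in \eqref{calF}. In level one and weights $2$ and $4$ this determines $G$. Up to exponentially small terms, $\beta\cF$ equals $1$ for $m=11$ and $1-\frac5{2\pi y}$ for $m=10$. Since $E_2-\frac3{\pi y}$ is modular, we get $\beta F=-E_2$ and $\beta F=-(7E_4+5E_2^2)/12$ respectively. The weight zero Eisenstein series equals $1$ at $z=0$, so $R(11)=1/\beta$ by \eqref{RS}. Hence
\[
\Omega_{11}(h;11)=-\frac{12\sigma_1(h)}\beta,\qquad \Omega_{10}(h;10)=120R(10)\sigma_3(h)-\frac{60h\sigma_1(h)}\beta,
\]
and \eqref{Delta} follows from $288\sum h\sigma_1(h)q^h=E_4-E_2^2$.
\end{example}

In general the series $D(h;s)$ diverges at the points we consider, and we do not use holomorphic projection. Instead we integrate $y^kg\overline f$ with respect to a power of the lowering operator in two ways, once with $M_f$ and once by spectral theory, and we compare the results as $y\to0$. Section~\ref{tools} collects the tools, and Section~\ref{proof1} proves Theorem~\ref{main}. In Section~\ref{proof2} we prove Theorem~\ref{converse} by studying $\L(s;\tau)$ near the cusp $0$.

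\section{Tools of the Trade}\label{tools}

\subsection{Differential operators and harmonic Maass forms}
All weights are even, and forms are on $\Gamma_0(N)$. We write the Fourier expansion of a form as $U=\sum_hU_h(y)q^h$. In weight $\kappa$, the operators
\[
L:=-2iy^2\frac{\partial}{\partial\overline\tau},\qquad \partial:=\frac1{2\pi i}\frac{\partial}{\partial\tau}-\frac{\kappa}{4\pi y}
\]
lower and raise the weight by $2$. They satisfy $(LU)_h=y^2U_h'$ and $L\partial-\partial L=\kappa/4\pi$.

A function $G$ killed by a power of $L$ is \emph{nearly holomorphic}: it is a polynomial in $1/y$ with uniquely determined holomorphic coefficients. We write $G^+$ for the coefficient of $y^0$. If $G$ is modular of weight $K$ and its coefficients are meromorphic at the cusps, then $G^+\in Q_K^!$ (cf.\ \cite{KZ}).

By \cite[Theorem 3.7]{BF} there is a harmonic Maass form of weight $2-k$,
\[
M_f=M_f^++M_f^-,\qquad M_f^-=\sum_{n=1}^\infty\overline{a(n)}n^{1-k}\Gamma(k-1,4\pi ny)q^{-n},
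\]
with $LM_f=-(4\pi)^{k-1}y^k\overline f$. Here $M_f^+$ is a Laurent series in $q$ with finite principal part, and there is a similar splitting at every cusp. Since $\partial LM_f=0$, the commutation rule gives $4\pi L\partial^jM_f=j(j+1-k)\partial^{j-1}M_f$ for $j\ge1$. Therefore
\begin{equation}\label{LR}
L^{j+1}\partial^jM_f=(-1)^{j+1}\frac{j!\,(k-2)!\,(4\pi)^{k-1-j}}{(k-2-j)!}\,y^k\overline f\qquad(0\le j\le k-2).
\end{equation}

\subsection{Lifts of cusp forms}\label{lifts}
Let $\phi\in S_w(\Gamma_0(N))$, let $K>-w$, and put $r:=(K+w)/2$. There is a smooth form $P=P_{\phi,K}$ of weight $K$, with at most linear exponential growth at the cusps, such that
\[
L^rP=y^w\overline\phi .
\]
Indeed, $L$ is surjective on forms with such growth, by the argument of \cite{BF}. To solve $LP=\Theta$, pass to a torsion-free normal subgroup of finite index and multiply by $\Delta^n$. For large $n$, the expression $\Delta^n\Theta\, y^{-2}d\overline\tau$ is a continuous $(0,1)$-form on the compact modular curve, with values in a line bundle whose $H^1$ vanishes. So it is $\overline\partial$ of a continuous section, which is smooth away from the cusps. Now divide by $\Delta^n$ and average.

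Put $\phi^*(\zeta):=\overline{\phi(\overline\zeta)}$. For $x_0\in\{0,-i\infty\}$ define
\[
P^-_{x_0}[\phi](\tau):=\frac{(-1)^r(2i)^{1-w}}{(r-1)!}\int_{x_0}^{\overline\tau}\Big(\frac1y-\frac{2i}{\tau-\zeta}\Big)^{r-1}(\tau-\zeta)^{w-2}\phi^*(\zeta)\,d\zeta .
\]
Since $L(1/y)=-1$, we have $L^rP^-_{x_0}[\phi]=y^w\overline\phi$. The function $P^-_{-i\infty}[\phi]$ is periodic, decays exponentially, and has only negative Fourier modes. Thus $P-P^-_{-i\infty}[\phi]$ is nearly holomorphic and meromorphic at infinity, and the same splitting holds at every cusp. We define
\[
P^+_{\phi,K}:=\big(P-P^-_{-i\infty}[\phi]\big)^+ .
\]
This is independent of the choice of $P$ modulo $Q^!_K$. If $|K|<w$, then by \eqref{LR} we may and do take $P$ to be a multiple of $\partial^{r-1}M_\phi$, so that $P^+_{\phi,K}$ is a multiple of $\theta^{r-1}M^+_\phi$. For $K\le-w$ we set $P_{\phi,K}:=L^{-(K+w)/2}(y^w\overline\phi)$ and $P^+_{\phi,K}:=0$.

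Let $\cP$ be the ring of Laurent polynomials in $\tau$ whose coefficients are holomorphic functions on $\H$ with a positive integer period. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{period}
If $K>-w$, then there is a constant $C_{w,K}\ne0$ such that
\[
P^+_{\phi,K}(-1/\tau)-C_{w,K}\int_0^\infty\Big(1+\frac{it}\tau\Big)^{w-1-r}t^{r-1}\,\overline{(\phi|S)(it)}\,dt\ \in\ \cP .
\]
Moreover, $\Phi(-1/\tau)\in\cP$ for every mixed mock modular form $\Phi$.
\end{lemma}

\begin{proof}
Write $P-P^-_{-i\infty}[\phi]=\sum_pP_p(\tau)y^{-p}$. A change of variables gives $P^-_{-i\infty}[\phi]|_KS=P^-_0[\phi|S]$. Hence
\[
\tau^{-K}\sum_pP_p(-1/\tau)\Big(\frac{\tau^2}y-2i\tau\Big)^p=\big(P|_KS-P^-_{-i\infty}[\phi|S]\big)+\big(P^-_{-i\infty}[\phi|S]-P^-_0[\phi|S]\big).
\]
This is an identity of polynomials in $1/y$ with holomorphic coefficients, and the first bracket on the right has $N$-periodic coefficients. Substituting $2i/\tau$ for $1/y$ proves the first claim.

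For $r=1$ the integral is a polynomial in $1/\tau$, so $M_\phi^+(-1/\tau)\in\cP$. The same holds for $E_2$ and for weakly holomorphic forms. Since $\cP$ is stable under $\tau^2\frac d{d\tau}$, the second claim follows.
\end{proof}

For $K=w$ these lifts are, up to nearly holomorphic forms, sesquiharmonic Maass forms. Bringmann, Diamantis and Raum \cite{BDR} related the period functions of such forms to non-critical $L$-values, and the same values appear in Section~\ref{last}.

\subsection{Spectral theory}\label{spectral}
We refer to \cite[Section 4]{DFI} and \cite{Iw} for the following facts. The space of square-integrable forms of weight $\kappa$ is an orthogonal sum $\cH^+_\kappa\oplus\cH^-_\kappa\oplus\cM_\kappa$. Here
\[
\cH^+_\kappa=\bigoplus_{2\le w\le\kappa}\partial^{(\kappa-w)/2}S_w,\qquad \cH^-_\kappa=\bigoplus_{2\le w\le-\kappa}L^{(-\kappa-w)/2}\big(y^w\overline{S_w}\big),
\]
except that $\cH_0^+=\C$. Each $U\in\cM_\kappa$ has an expansion in $L^2$ of the form
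\[
U=\sum_n\langle U,\psi_n\rangle\psi_n+\frac1{4\pi i}\sum_\fa\int_{(1/2)}c_\fa(z)E_{\fa,\kappa}(\cdot,z)\,dz .
\]
The $\psi_n$ are orthonormal and come from weight zero Maass cusp forms with eigenvalues $z_n(1-z_n)$, where $0<\Re z_n<1$. The Eisenstein series $E_{\fa,\kappa}(\tau,z)$ has seed $y^{z-\kappa/2}$ at $\fa$. The sum $\sum_\fa c_\fa(z)E_{\fa,\kappa}(\cdot,z)$ is invariant under $z\mapsto1-z$, and
\begin{equation}\label{LE}
LE_{\fa,\kappa}=(z-\kappa/2)E_{\fa,\kappa-2},\qquad -4\pi\,\partial E_{\fa,\kappa}=(z+\kappa/2)E_{\fa,\kappa+2}.
\end{equation}
On the component with parameter $z$, the operator $L$ multiplies squared norms by $z(1-z)+\frac\kappa2(\frac\kappa2-1)$. This is bounded below by a positive constant. Hence $L$ has a bounded inverse $\cM_{\kappa-2}\to\cM_\kappa$.

In terms of the Whittaker function, put $\cW_z(t):=t^{-\kappa/2}e^{t/2}W_{\kappa/2,z-1/2}(t)$. By \cite[Chapter 13]{DLMF},
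\begin{align}
\cW_z(t)&=\frac{\Gamma(1-2z)}{\Gamma(1-z-\kappa/2)}\sum_{p\ge0}\frac{(z-\kappa/2)_p}{(2z)_p\,p!}\,t^{z-\kappa/2+p}+(z\mapsto1-z),\label{Wseries}\\
\int_0^\infty\cW_z(t)e^{-t}t^{u-1}dt&=\frac{\Gamma(u-\kappa/2+z)\,\Gamma(u-\kappa/2+1-z)}{\Gamma(u+1-\kappa)}.\label{Wmellin}
\end{align}
For $h\ge1$, the $h$th coefficients of $\psi_n$ and $E_{\fa,\kappa}$ are $\alpha_n(h)\cW_{z_n}(4\pi hy)$ and $\alpha_\fa(h,z)\cW_z(4\pi hy)$, where
\[
\alpha_\fa(h,z)=\frac{i^{-\kappa}(2\pi)^{2z}\sigma_\fa(h,z)}{\Gamma(z+\kappa/2)(4\pi h)^{z-\kappa/2}} .
\]
The functions $\sigma_\fa(h,z)$ are meromorphic in $z$, and holomorphic on $\Re z=\frac12$ and for $\Re z\ge1$. Outside a discrete set independent of $h$, they are holomorphic and grow at most polynomially in $h$, locally uniformly. By \eqref{Wseries} and the reflection formula, the coefficient of $y^{z-\kappa/2+p}q^h$ in $E_{\fa,\kappa}$ is
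\begin{equation}\label{eps}
e^\kappa_{\fa,p}(h,z):=\frac{(2\pi)^{2z}(z-\kappa/2)_p\,(4\pi h)^p}{2\cos(\pi z)\,\Gamma(2z+p)\,p!}\,\sigma_\fa(h,z).
\end{equation}

We apply this to the rapidly decreasing form $V:=y^kg\overline f$ of weight $\ell-k$. Write $V=V^{\rm hol}+V^{\rm anti}+V^0$ for its three components. The cusp forms $\phi_w$ are defined by
\begin{equation}\label{phiw}
V^{\rm anti}=\sum_wL^{(k-\ell-w)/2}\big(y^w\overline{\phi_w}\big).
\end{equation}
Up to constants they are the images of $f$ under the adjoints of the Rankin-Cohen maps $\phi\mapsto[\phi,g]_{(k-\ell-w)/2}$, which were studied by Kohnen \cite{Ko} and Herrero \cite{He}. Unfolding gives
\begin{equation}\label{RS}
\langle V,E_{\fa,\ell-k}(\cdot,\overline z)\rangle=\Lambda_\fa(z+\rho-1),\qquad\Lambda_\fa(s):=(4\pi)^{-s}\Gamma(s)R_\fa(s).
\end{equation}
So the Eisenstein coefficients of $V^0$ are $c_\fa(z)=\Lambda_\fa(\rho-z)$.

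\section{Mellin Transforms and the Proof of Theorem~\ref{main}}\label{proof1}

\subsection{Mellin transforms at the integers}
For an integer $A\ge1$ put $\chi_A(t):=e^{-t}\sum_{p<A}t^p/p!$, so that $0\leq 1-\chi_A(t)\leq t^A$. For $h\geq 1$ define
\[
I_A(U,h;u):=\int_0^\infty U_h(y)\chi_A(4\pi hy)\,y^{u-1}dy .
\]
We continue these integrals by Selberg's method \cite{Se}. Residual terms of the kind below also occur in \cite{HH}.

\begin{proposition}\label{mellin}
Let $U\in\cM_\kappa$ be continuous, and suppose that its Eisenstein coefficients $c_\fa(z)$ extend meromorphically to $\C$.
\begin{enumerate}
\item The integral $I_A(U,h;u)$ converges absolutely for $\Re u>\kappa/2$ and continues meromorphically to $\C$. Outside a discrete set independent of $h$, it is holomorphic and grows at most polynomially in $h$, locally uniformly.
\item Let $u_0\in\Z$ and $A\ge\kappa/2-u_0$. Then $I_A(U,h;u)-\cE(U,h;u)$ is holomorphic at $u_0$, where
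\[
\cE(U,h;u):=\sum_{0\le p<\kappa/2-u_0}\ \sum_\fa c_\fa(z)\,e^\kappa_{\fa,p}(h,z)\Big|_{z=\kappa/2-u-p}.
\]
The same holds with $\int_0^1U_h(y)y^{u-1}dy$ in place of $I_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Re u>\kappa/2$, the weight $\kappa$ Poincar\'e series with seed $y^{\overline u+1-\kappa}q^h$ has a square-integrable majorant which is independent of $h$. Its inner product with $U$ unfolds to $I_1(U,h;u)$. Since $I_A(u)=\sum_{p<A}(4\pi h)^pI_1(u+p)/p!$, Parseval's formula gives
\begin{equation}\label{parseval}
(4\pi h)^uI_A(U,h;u)=\sum_n\langle U,\psi_n\rangle\alpha_n(h)\cG_A(u,z_n)+\frac1{4\pi i}\int_{(1/2)}C_h(z)\cG_A(u,z)\,dz .
\end{equation}
Here $C_h(z):=\sum_\fa c_\fa(z)\alpha_\fa(h,z)=C_h(1-z)$. The function $\cG_A(u,z):=\int_0^\infty\cW_z(t)\chi_A(t)t^{u-1}dt$ is a finite sum of the quotients \eqref{Wmellin}.

For large real $u_1$, Bessel's inequality for the Poincar\'e series gives
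\[
\sum_n|\alpha_n(h)\cG_1(u_1,z_n)|^2+\sum_\fa\int_{(1/2)}|\alpha_\fa(h,z)\cG_1(u_1,z)|^2|dz|\ll h^{2u_1}.
\]
Let $u$ lie in a compact set, and take $u_1\ge\Re u+A$. By Stirling's formula, $\cG_A(u,z)\ll|\cG_1(u_1,z)|$ on the spectrum, away from the poles of $\cG_A$. By Cauchy-Schwarz, the sum and the integral in \eqref{parseval} therefore converge locally uniformly away from these poles, with a polynomial bound in $h$.

As usual, we continue the integral across each line $\Re(\kappa/2-u-p)=\frac12$, $p\ge0$, by bending a bounded part of the contour. The pole $z=\kappa/2-u-p$ and its image under $z\mapsto1-z$ cross the contour, and by symmetry they together add the term
\begin{equation}\label{res}
\operatorname*{Res}_{z=\kappa/2-u-p}C_h(z)\cG_A(u,z).
\end{equation}
These terms and the bent parts of the contour are polynomially bounded in $h$, because $\sigma_\fa(h,z)$ is. This proves (1).

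The spectrum lies in $0<\Re z<1$, so the sum and the integral in \eqref{parseval} are holomorphic at an integer $u_0$. The terms \eqref{res} present there are those with $p<\kappa/2-u_0$. The residue of $\cG_A$ in \eqref{res} is the coefficient of $t^{z-\kappa/2+p}$ in $\cW_z\chi_A$. Since $p<A$, this equals the coefficient in $\cW_z$. So these terms add up to $(4\pi h)^u\cE(U,h;u)$. Finally, $I_A-\int_0^1U_hy^{u-1}dy$ is holomorphic for $\Re u>\kappa/2-A$, and $A$ may be taken large.
\end{proof}

\begin{corollary}\label{cont}
The series $D(h;s)$ and $Z(h;s)$ continue meromorphically to $\C$. Outside a discrete set independent of $h$, they are holomorphic and grow at most polynomially in $h$, locally uniformly. For each integer $m\le k-1$, the function $\Gamma(s)\big(D(h;s)-\Omega_m(h;s)\big)$ is holomorphic at $m$.
\end{corollary}

\begin{proof}
We have $V_h(y)=y^k\sum_nb(n+h)\overline{a(n)}e^{-4\pi ny}$. With $u=s-k$, this gives
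\begin{equation}\label{DV}
\frac{\Gamma(s)}{(4\pi)^s}D(h;s)=\int_0^\infty V_h(y)y^{u-1}dy,\qquad\frac{\Gamma(s)}{(4\pi)^s}Z(h;s)=I_1(V,h;u).
\end{equation}
It also gives $V_h(y)\ll h^{\ell/2}y^{-B}e^{-y}$ for some $B$. So the first integral differs from $I_A(V,h;u)$ by a function that is holomorphic, and polynomially bounded in $h$, for $\Re u>B-A$.

For $h\ge1$ we have $V_h^{\rm anti}=0$, and $V_h^{\rm hol}$ is a polynomial in $1/y$ with polynomially bounded coefficients. In any given right half-plane, and for large $A$, the function $I_A(V^{\rm hol},h;u)$ therefore has poles only at integers $u\ge0$. It remains to apply Proposition~\ref{mellin} to $V^0$ with $u_0=m-k$, and to note that by \eqref{eps} and \eqref{RS},
\begin{equation}\label{EOmega}
\cE(V^0,h;s-k)=(4\pi)^{-s}\Gamma(s)\,\Omega_m(h;s).\qedhere
\end{equation}
\end{proof}

\subsection{The Eisenstein terms}

\begin{lemma}\label{eis}
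Let $t_{\fa,p}(s)$ be meromorphic functions such that
\[
\sum_{0\le p<\rho-m}\sum_\fa t_{\fa,p}(s)\,h^p\sigma_\fa(h,\rho-s-p)
\]
is holomorphic at the integer $m$ for all $h\ge1$. Then its values at $m$ are the coefficients of $q^h$ in a holomorphic quasimodular form of weight $2\rho-2m$.
\end{lemma}

\begin{proof}
For an integer $z\ge1$, the numbers $\sigma_\fa(h,z)$ are proportional to the coefficients of the holomorphic Eisenstein series of weight $2z$ at $\fa$, which is quasimodular if $z=1$. The space of quasimodular forms of weight $K>0$ is $\bigoplus_{p<K/2}\theta^pM_{K-2p}\oplus\C\theta^{K/2-1}E_2$ (see \cite{KZ}), and it contains no nonzero constants. Hence the sequences $\big(h^p\sigma_\fa(h,\rho-m-p)\big)_{h\ge1}$ are linearly independent. By considering the highest order pole, we see that every $t_{\fa,p}$ is holomorphic at $m$. The claim follows.
\end{proof}

\begin{lemma}\label{pp}
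Let $k\le\ell$, and let $N$ be $1$ or a prime power. Then $\Lambda_\fa(s)$ is holomorphic at the integers $s<k$, and it has at most simple poles at the integers $k\le s<\rho$. Moreover, $\Gamma(s)\Omega_m(h;s)$ is holomorphic at each integer $m\le k-1$.
\end{lemma}

\begin{proof}
By M\"obius inversion, $E_{\fa,0}(\tau,z)$ is an exponential in $z$ times a linear combination of the quotients
\[
L(2z,\chi)^{-1}\sideset{}{'}\sum_{(c,d)\equiv v\ (N)}y^z|c\tau+d|^{-2z},
\]
where $\chi$ is an even character and $v$ is a primitive vector modulo $N$. The Epstein zeta function here vanishes at the negative integers, and also at $0$ if $N>1$. The function $L(2z,\chi)$ has simple zeros at the negative integers. At $0$ it is nonzero if $N=1$, and it has a simple zero if $N>1$ is a prime power. Thus $E_{\fa,0}$ is holomorphic at all integers $z\le0$. By \eqref{LE}, so is $(z)_{(\ell-k)/2}E_{\fa,\ell-k}$. Now \eqref{RS} gives the first claim.

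The terms of $\Gamma(s)\Omega_m(h;s)$ are holomorphic multiples of $(s-k+1)_p\Lambda_\fa(s+p)$. The first factor vanishes at $m$ whenever $m+p\ge k$, and this gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Corollary~\ref{cont} gives the holomorphy of $D-\Omega_m$ at $m$, and its vanishing there if $m\le0$.

\begin{proof}[Proof of \textup{(1)} for $m\geq1$]
Put $r:=k-m$ and $c:=(4\pi)^m(r-1)!/(m-1)!$, so that $K=\ell-k+2r$. By \eqref{LR}, the weight $K$ form
\begin{equation}\label{calF}
\cF:=\frac{(-1)^m}{(k-2)!}\,g\,\partial^{r-1}M_f
\end{equation}
satisfies $L^r\cF=cV$. The form $P:=\sum_wP_{\phi_w,K}$ satisfies $L^rP=V^{\rm anti}$. By Section~\ref{spectral} there is a $U\in\cM_K$ with $L^rU=V^0$ as distributions. It is smooth by elliptic regularity. By \eqref{LE} its Eisenstein coefficients are $\Lambda_\fa(\rho-z)/(z-K/2)_r$. We define
\[
G:=c(U+P)-\cF .
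\]
Then $L^rG=-cV^{\rm hol}$, and so $G$ is nearly holomorphic.

We first consider the Fourier coefficients with $h\le0$. At any cusp, write $\cF=\cF^{\rm pol}+\cF^-$ and $P=P^{\rm pol}+P^-$, using the splittings of Section~\ref{tools}. The first summands are nearly holomorphic and meromorphic at the cusp, and the second summands decay exponentially. For all $h$ we have
\begin{equation}\label{key}
G_h+\cF_h^{\rm pol}-cP_h^{\rm pol}=cU_h-\cF_h^-+cP_h^- .
\end{equation}
The left side is a polynomial in $1/y$. The right side, multiplied by $y^{K/2}e^{-2\pi hy}$, lies in $L^2([1,\infty),y^{-2}dy)$. So the polynomial vanishes if $h<0$, and its constant term vanishes if $h=0$ and $K>0$. In particular $G$ is meromorphic at the cusps, and $F:=G^+$ lies in $Q_K^!$. This also proves the claimed identity in the degrees $h<0$, and in degree $0$ if $K>0$. If $K=0$, a constant can be absorbed in $F$.

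Now let $h\ge1$ and work at infinity, so that $P_h^-=0$. The function $\cF_h^-$ and its derivatives decay exponentially as $y\to\infty$ and grow at most polynomially as $y\to0$. Moreover $(y^2\frac d{dy})^r\cF_h^-=cV_h$. Put $s=m+u$. Integration by parts and \eqref{DV} give, for large $\Re u$,
\[
\int_0^\infty\cF_h^-(y)y^{u-1}dy=\frac{c\,\Gamma(s)}{(4\pi)^s(-u)_r}D(h;s).
\]
For $z=K/2-u-p$ we have $(z-K/2)_r(z-K/2+r)_p=(z-K/2)_p(-u)_r$. By \eqref{eps} and \eqref{EOmega}, the Eisenstein term of $U$ at $u_0=0$ is therefore
\[
\cE(U,h;u)=\frac{\cE(V^0,h;u-r)}{(-u)_r}=\frac{\Gamma(s)}{(4\pi)^s(-u)_r}\Omega_m(h;s).
\]
By Proposition~\ref{mellin}, modulo functions holomorphic at $u=0$ we obtain
\[
\int_0^1(cU_h-\cF_h^-)y^{u-1}dy\equiv-\frac{c\,\Gamma(s)}{(4\pi)^s(-u)_r}\big(D(h;s)-\Omega_m(h;s)\big).
\]
The factor in front of the bracket, including the sign, is $1/u+O(1)$. On the other hand, by \eqref{key} we are integrating a polynomial in $1/y$, so the residue of the left side at $u=0$ is the constant term of that polynomial. This constant term is the coefficient of $q^h$ in
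\[
F+\frac{(-1)^m}{(k-2)!}\,g\,\theta^{r-1}M_f^+-c\sum_wP^+_{\phi_w,K},
\]
as required.
\end{proof}

\begin{proof}[Proof of \textup{(2)} and \textup{(3)}]
The point $m$ is regular exactly when every $\Omega_m(h;s)$ is holomorphic there. Since $\Omega_m=0$ for $m\ge\rho$, part (2) follows from Lemmas~\ref{eis} and~\ref{pp}.

Let $k=\ell$, so that $V^{\rm hol}$ is constant, and let $m\le k-1$. We evaluate $Z(h;s)$ from \eqref{DV} and \eqref{parseval}, with $A=1$ and $\kappa=0$. By \eqref{Wmellin}, the sum and the integral in \eqref{parseval} contain the factor $1/\Gamma(s-k+1)$, which vanishes at $m$. Only the terms \eqref{res} remain. With $z=k-s-p$ we find that
\begin{equation}\label{Z}
\frac{\Gamma(s)}{(4\pi)^s}Z(h;s)=\sum_{0\le p<k-m}\frac{(-4\pi h)^p(2\pi)^{2z}\,\Gamma(1-2z-p)}{p!\,\Gamma(z)\,\Gamma(s-k+1)}\sum_\fa\Lambda_\fa(s+p)\sigma_\fa(h,z)+O(s-m).
\end{equation}
For $m=k-1$ there is just the term $p=0$, and it equals \eqref{EOmega}. So $\Dhat$ and $D-\Omega_{k-1}$ agree at $k-1$. Finally, $LG$ is constant in this case, and hence $G\in\C(E_2-\frac3{\pi y})\oplus M_2^!(\Gamma_0(N))$.
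\end{proof}

\section{Boundary Values and the Proof of Theorem~\ref{converse}}\label{proof2}

\subsection{A test for modularity}
A \emph{symbol} is a smooth function $Y$ on $[1,\infty)$ such that, for some $B$, we have $Y^{(n)}(\xi)\ll_n\xi^{B-n}$ for all $n\geq 0$.

\begin{definition}\label{finitetype}
A holomorphic function $\Phi$ on $\H$ is of \emph{finite type} if
\[
\Phi\Big(\frac{-1}{\xi+i}\Big)=\sum_{j=1}^JY_j(\xi)\Phi_j(\xi)\qquad(\xi\ge1),
\]
where the $Y_j$ are symbols and the $\Phi_j$ are smooth functions with positive integer periods.
\end{definition}

By Lemma~\ref{period}, mixed mock modular forms are of finite type. We test for this property with oscillatory sums, which are akin to the non-linear twists in \cite{KP}. Fix $\omega\in C_c^\infty(1,2)$. Let $T=\sum_{h\in\Z}c(h)e(hx)$ be a distribution with $c(h)\ll(1+|h|)^B$, where $B\geq 0$. For $\lambda\in\frac1N\Z$ and large $X$ put
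\[
\cA_\lambda(T;X):=\frac1X\int T(-1/\xi)e(-\lambda\xi)\omega(\xi/X)\,d\xi=\sum_hc(h)\int e\Big(-\frac h{Xt}-\lambda Xt\Big)\omega(t)\,dt .
\]
We call a quantity \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. If $\lambda>0$, integration by parts shows that the last integral is $O_A((X+|h|/X)^{-A})$ unless $\lambda X^2/2\le h\le8\lambda X^2$. So the terms with $h\le0$ are negligible, and $\cA_\lambda(T;X)\ll X^{2B+2}$.

For a finitely supported function $\epsilon$ on $\frac1N\Z_{>0}$, put $\cA_\epsilon:=\sum_\lambda\epsilon(\lambda)\cA_\lambda$. We say that $\epsilon$ \emph{annihilates} a sequence $v$ if $\sum\epsilon(\lambda)v(\lambda)=0$. We identify a $q$-series of polynomial growth with its boundary distribution.

\begin{lemma}\label{test}
Let $\Phi=\sum_{h\ge1}c(h)q^h$ be of finite type, with $c(h)\ll h^B$. There are finitely many sequences $v_j$ such that $\cA_\epsilon(\Phi;X)$ is negligible, for every $\omega$, whenever $\epsilon$ annihilates all the $v_j$.
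\end{lemma}

\begin{proof}
Let $v_j(\lambda)$ be the mean value of $\Phi_j(\xi)e(-\lambda(\xi+i))$. The holomorphic function $H(\tau):=\Phi(-1/\tau)\sum_\lambda\epsilon(\lambda)e(-\lambda\tau)$ is $O((X^2/\eta)^{B+1})$ for $\tau=\xi+i\eta\in[X,2X]+i(0,1]$. Put
\[
\varphi(\xi+i\eta):=\sum_{n\le A}\omega^{(n)}(\xi/X)\frac{(i\eta/X)^n}{n!},
\]
so that $\partial\varphi/\partial\overline\tau\ll\eta^AX^{-A-1}$. For large $A$, Stokes' theorem gives
\[
X\cA_\epsilon(\Phi;X)=\int H(\xi+i)\varphi(\xi+i)\,d\xi+O(X^{2B+2-A}).
\]
Now $H(\xi+i)$ is a finite sum of symbols times periodic functions of mean zero. Repeated integration by parts shows that the integral is negligible.
\end{proof}

\subsection{The expansion at the cusp $0$}
Let $a_0(n)$ and $b_0(n)$ be the coefficients of $f_0:=f|S$ and $g_0:=g|S$. Here $n\in\frac1N\Z$, and the coefficients vanish for $n\le0$. Put
\[
D_0(\lambda;s):=\sum_{n>0}b_0(n+\lambda)\overline{a_0(n)}n^{-s},
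\]
and define $Z_0(\lambda;s)$ in the same way with $(n+\lambda)^{-s}$. Since $f_0(N\tau)$ and $g_0(N\tau)$ are cusp forms on $\Gamma_0(N)$, Corollary~\ref{cont} continues these series for $\lambda>0$. We abbreviate
\[
\gamma_p(s):=\frac{(s)_p(s-k+1)_p}{p!}\Big(\frac i{2\pi}\Big)^p\int\omega(t)\,t^{2\rho-2s-p}dt .
\]
The next lemma rests on the behavior of a fractional integral of $f$ at a rational point. See \cite{MS} for expansions of this kind.

\begin{lemma}\label{expansion}
Let $s$ lie in a compact set on which $\Re s$ is sufficiently large, and put $T_s:=\sum_{h\in\Z}D(h;s)e(hx)$. There is a function $\mathcal B(s;X)$, independent of $\lambda$, such that for every $\lambda\in\frac1N\Z$ and $M\ge1$ we have, uniformly in $s$,
\[
\cA_\lambda(T_s;X)=b_0(\lambda)\mathcal B(s;X)+X^{2\rho-2s}\Big(\sum_{p<M}\gamma_p(s)D_0(\lambda;s+p)X^{-p}+O(X^{-M})\Big).
\]
\end{lemma}

\begin{proof}
The function
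\[
f_s(x):=\sum_{n\ge1}\overline{a(n)}n^{-s}e(-nx)=\frac{(2\pi)^s}{\Gamma(s)}\int_x^{-i\infty}f^*(\zeta)\big(i(\zeta-x)\big)^{s-1}i\,d\zeta
\]
has more continuous derivatives than the order of the distribution $g$, and $T_s=g\,f_s$.

Let $x=-1/\xi$ with $\xi\geq 1$. We move the path so that it follows the geodesic from $x$ to $0$, and then the imaginary axis. On the first part we write $\zeta=-1/(\xi-it)$. This gives
\[
f_s(-1/\xi)=Y_0(\xi)+\sum_{n>0}\overline{a_0(n)}e(-n\xi)Y_n(\xi),
\]
where
\begin{align*}
Y_0(\xi)&=\frac{(2\pi)^s}{\Gamma(s)}\int_0^\infty\overline{f(it)}\,(t+i/\xi)^{s-1}dt,\\
Y_n(\xi)&=\frac{(2\pi)^s}{\Gamma(s)}\,\xi^{k-2s}\int_0^\infty e^{-2\pi nt}t^{s-1}(1-it/\xi)^{k-1-s}dt .
\end{align*}
The function $Y_0$ is smooth in $1/\xi\in[0,1]$, so it is a symbol. For $n>0$ we have $Y_n^{(j)}(\xi)\ll_j|n^{-s}\xi^{k-2s-j}|$, and Taylor's formula gives
\[
Y_n(\xi)=n^{-s}\xi^{k-2s}\Big(\sum_{p<M}\frac{(s)_p(s-k+1)_p}{p!}\Big(\frac i{2\pi n\xi}\Big)^p+O\big((n\xi)^{-M}\big)\Big).
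\]
We multiply by the distribution $g(-1/\xi)=\xi^\ell\sum_{n'}b_0(n')e(n'\xi)$ and integrate against $X^{-1}e(-\lambda\xi)\omega(\xi/X)$. In a term with $n'\ne n+\lambda$, each integration by parts saves a factor $X|n'-n-\lambda|$. So the sum of these terms is negligible. The terms with $n'=n+\lambda$ give the stated formula, where $\mathcal B$ comes from $n=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{converse} and Corollary~\ref{cor}}\label{last}

\begin{proof}[Proof of Theorem~\ref{converse} \textup{(1)}]
Suppose that $s_0$ is not an integer $\le k-1$, and that $\L(s_0;\cdot)$ is of finite type. Its coefficients grow at most polynomially, by Corollary~\ref{cont} and Cauchy's formula. Let the $v_j$ be as in Lemma~\ref{test}.

We first choose $\epsilon$. A nonzero cusp form tends to zero along the vertical line above each rational number, so it is not a rational function of $e(\tau/N)$. Hence $a_0(n)\ne0$ for infinitely many $n$. For the same reason, the sequences $\lambda\mapsto b_0(n+\lambda)$ are linearly independent modulo finitely supported sequences. So there is an $n_0$ with $a_0(n_0)\ne0$ such that, on the set $\lambda>n_0$, the sequence $b_0(n_0+\lambda)$ is not in the span of $b_0$ and the $v_j$. Choose $\epsilon$, supported on $\lambda>n_0$, which annihilates $b_0$ and the $v_j$ but not $b_0(n_0+\cdot)$. Then $\cA_\epsilon(\L(s_0;\cdot);X)$ is negligible.

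The Dirichlet series $\cD(s):=\sum_\lambda\epsilon(\lambda)D_0(\lambda;s)$ has a nonzero coefficient at $n_0^{-s}$. It is therefore holomorphic and nonzero in some right half-plane. Fix $p_0$ with $s_0+p_0$ in this half-plane. Our hypothesis on $s_0$ ensures that $(s_0)_{p_0}(s_0-k+1)_{p_0}\ne0$, so we can choose $\omega$ with $\gamma_{p_0}(s_0)\ne0$.

Next we transport Lemma~\ref{expansion} to $s_0$. Consider
\[
\mathcal R_M(s;X):=X^{2s-2\rho}\cA_\epsilon(\L(s;\cdot);X)-\sum_{p<M}\gamma_p(s)\cD(s+p)X^{-p}.
\]
Let $\Sigma$ consist of the exceptional set in Corollary~\ref{cont} and the poles of all the $\cD(s+p)$. This set is discrete. Let $\mathcal C$ be a small circle about $s_0$ whose closed disc contains no point of $\Sigma\setminus\{s_0\}$. Choose a bounded domain whose closure avoids $\Sigma$ and which contains both $\mathcal C$ and a closed disc on which Lemma~\ref{expansion} applies.

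On this domain $\mathcal R_M$ is holomorphic and $O_M(X^B)$, with $B\geq 0$ independent of $M$. On the disc it is $O_M(X^{-M})$, because $\epsilon$ annihilates $b_0$ and the terms of $T_s$ with $h\le0$ are negligible. By the two-constants theorem there is a $\delta>0$, independent of $M$, such that $\mathcal R_M\ll_MX^{B-\delta M}$ on $\mathcal C$. We multiply by $X^{2\rho-2s}/(s-s_0)$ and integrate over $\mathcal C$. This gives
\[
\cA_\epsilon(\L(s_0;\cdot);X)=\sum_{p<M}X^{2\rho-2s_0-p}\,\Pi_p(\log X)+O_M(X^{B'-\delta M}),
\]
where $B'$ and the polynomials $\Pi_p$ do not depend on $M$. The left side is negligible and $M$ is arbitrary, so every $\Pi_p$ vanishes. But $\Pi_{p_0}=\gamma_{p_0}(s_0)\cD(s_0+p_0)\ne0$, a contradiction.

Now let $k=\ell$. The distribution $\sum_{h\in\Z}Z(h;s)e(hx)$ is the complex conjugate of $T_{\overline s}$ with $f$ and $g$ interchanged. So Lemma~\ref{expansion}, applied with $-\lambda$ and $\overline\omega$, gives its expansion. There is no term $\mathcal B$, since $a_0(-\lambda)=0$. Passing from $D$ to $\Dhat$ thus replaces $\cD(s+p)$ by
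\[
\cD(s+p)-(-1)^p\sum_\lambda\epsilon(\lambda)Z_0(\lambda;s+p).
\]
As $\epsilon$ is supported on $\lambda>n_0$, the Dirichlet coefficient at $n_0$ is unchanged. The same argument therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse} \textup{(2)}]
In Theorem~\ref{main} (1), all terms other than the $P^+_{\phi_w,K}$ with $w\le K$ are mixed mock modular. This proves sufficiency. Conversely, suppose that $\L^*(m;\tau)$ is mixed mock modular, and put $r_w:=(K+w)/2$. By Lemma~\ref{period}, the function
\[
J(\tau):=\sum_{w\le K}C_{w,K}\int_0^\infty(1+it/\tau)^{w-1-r_w}t^{r_w-1}\,\overline{(\phi_w|S)(it)}\,dt
\]
lies in $\cP$. So for some integer $d$, the function $\tau^dJ(\tau)$ is killed by a power of a difference operator with integer step. Now $J$ has an asymptotic expansion $\sum_{n\geq 0}J_n\tau^{-n}$ as $\tau\to\infty$ on a horizontal line. The first negative power of $\tau$ in the expansion of $\tau^dJ$ would leave a nonzero term after any number of differences. Hence $J_n=0$ for $n>d$.

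Write $\phi_w|S=\sum_{\lambda>0}c_w(\lambda)e(\lambda\tau)$ and $n':=n+K/2$. Expanding the binomial, we find for large $n$ that
\[
J_n=\frac{(-i)^n\Gamma(n')\Gamma(n'+1)}{n!}\sum_{\lambda>0}(2\pi\lambda)^{-n'}\sum_{w\le K}\frac{C_{w,K}\,\overline{c_w(\lambda)}}{(r_w-w)!\,(2\pi\lambda)^{w/2}}\prod_{p=1}^{w/2-1}\frac{n'+p}{n'-p}.
\]
The products are linearly independent rational functions of $n'$, as their poles show. If some $\phi_w$ with $w\le K$ is nonzero, take the least $\lambda$ for which some $c_w(\lambda)$ is nonzero. The inner sum for this $\lambda$ is a nonzero rational function of $n'$, and the larger $\lambda$ contribute exponentially less. So $J_n\ne0$ for all large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $D$, combine Theorem~\ref{main}, Theorem~\ref{converse} (1) and Lemma~\ref{pp}. For $\Dhat$, it remains to treat integers $m\le k-1$. By \eqref{Omega} and \eqref{Z}, the difference $\Dhat-(D-\Omega_m)$ is a sum of the shape in Lemma~\ref{eis}, plus $O(s-m)$. So if $m$ is regular for $\Dhat$, its generating function differs from $\L^*(m;\tau)$ by a quasimodular form and a constant.

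The gamma quotients in \eqref{Z} are holomorphic at $m$. If $N$ is $1$ or a prime power, Lemma~\ref{pp} and Corollary~\ref{cont} therefore show that $\Gamma(s)\Dhat(h;s)$ is holomorphic at $m$. This gives both the regularity and the vanishing for $m\le0$.
\end{proof}

\end{document}
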